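\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BE{\mathbb E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\cO{\mathcal O}
\def\La{\Lambda}
\def\fg{\mathfrak g}
\def\fb{\mathfrak b}
\def\fn{\mathfrak n}
\def\ft{\mathfrak t}
\def\fp{\mathfrak p}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\tp{\tau_{\mathfrak p}}
\def\Zrat{Z^{\mathrm{rat}}}
\def\Wh{\mathrm{Wh}}
\def\Hair{\mathrm{Hair}}
\def\lk{\mathrm{lk}}
\def\tlk{\widetilde{\mathrm{lk}}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}

\begin{document}

\title{How much of a knot persists under Whitehead doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every satellite operation of winding number zero, we find the leading term,
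at each loop order, of the rational Kontsevich integral of the satellite. We
deduce that Garoufalidis's bound on its Vassiliev type is attained exactly when
the $\eta$-function of the pattern is nonzero, and that in this case the colored
HOMFLYPT and Kauffman polynomials of the satellite determine those of the
companion. The Kontsevich integral of a Whitehead double determines the quantum
invariants of the companion for every simple Lie algebra, except possibly $E_6$.
On the other hand, there is a Vassiliev invariant of degree $17$ which is not
determined by any finite set of Vassiliev invariants of winding number zero
satellites.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

The \emph{Kontsevich integral} $Z(K)$ of a knot $K$ in $S^3$ is a series of
unitrivalent graphs, modulo the AS and IHX relations \cite{BN}. Our knots are
oriented and $0$-framed, and $Z(\cO)=1$ for the unknot $\cO$. Then $Z(K)$ lies
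in the completed $\BQ$-vector space $\B$ of graphs in which every component has
a trivalent vertex and a leg (a univalent vertex).

A graph with $v$ trivalent vertices and $\ell$ legs has \emph{degree}
$(v+\ell)/2$ and \emph{Euler degree} $v-\ell$. The degree $d$ part of $Z$ is a
Vassiliev invariant of type $d$. We will also grade by $v$ alone, and write
$$
Z(K)=\sum_{v\ge0}Z_v(K),\qquad Z_v(K)\in\B_v .
$$
A graph with two legs at one vertex vanishes by AS. Hence $\ell\le v$, with
equality only for disjoint unions of the \emph{wheels} $w_2,w_4,\dots$. In
particular $\B_v$ is finite dimensional and $Z_v$ has type at most $v$.

Rozansky conjectured that the terms of a fixed Euler degree sum to rational
functions. Kricker proved this \cite{Kr}, and Garoufalidis and Kricker lifted
$Z$ to an invariant $\Zrat$ \cite{GK}. Let $\La$ be the ring of fractions $p/q$
with $p\in\BQ[t^{\pm1}]$, $q\in\BZ[t^{\pm1}]$ and $q(1)=\pm1$. The graph part of
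$\Zrat$ is a sequence $Q_0=1,Q_1,Q_2,\dots$. Here $Q_n$ takes values in the
space $\A_n(\La)$ of trivalent graphs with $2n$ vertices whose edges carry
\emph{beads} in $\La$. The map $\Hair$ replaces $t$ by the exponential of a leg.
On knots with a given Alexander polynomial, $Z$ is a fixed linear function of
the $Q_n$, to which $Q_n$ contributes
\begin{equation}\label{eq.hair}
\Omega\sqcup\Hair(Q_n)+(\text{terms of Euler degree}>2n).
\end{equation}
The factor $\Omega$ is an exponential of wheels that depends only on the
Alexander polynomial.

Garoufalidis \cite{Ga} studied $Q_n$ on satellites whose pattern has two
oppositely oriented strands. He showed that, as a function of the companion,
$Q_n$ has type at most $2n$, with degree $2n$ part in the algebra of
Alexander--Conway coefficients. He also computed $Q_1$ of the untwisted
Whitehead double $\Wh(K)$, and found that it recovers the Casson invariant of
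$K$.

Later calculations concern two and three loops. Ohtsuki found formulas for the
$2$-loop polynomial of cables and of genus one knots \cite{Oh1,Oh2}. Yamaguchi
computed the $3$-loop polynomial of a class of knots containing the Whitehead
doubles \cite{Ya1}, and showed that for bounded genus and fixed Alexander
polynomial each loop order carries only finitely many Vassiliev invariants
\cite{Ya2}. The invariants $\rho_1$ and $\theta$ of Whitehead doubles are studied
in \cite{BV,MS}. Our aim is to treat all loop orders, and to find out which
invariants of the companion can be recovered from the satellite.

\subsection{Statement of the results}

A \emph{pattern} $\fp$ will be a null-homologous knot $P$ in the standard solid
torus $V\subset S^3$, with any number of strands. Let $\tp(K)$ be the untwisted
satellite with companion $K$. It has the same Alexander polynomial as $P$. Put
$$
\phi_n(K)=Q_n(\tp(K)).
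$$
Let $C$ be the core of the solid torus complementary to $V$, and $C'$ its
$0$-framed parallel. These curves lift side by side to the infinite cyclic cover
of $S^3\smallsetminus P$. Their equivariant linking number
$$
\eta=\tlk(C,C')\in\La
$$
is the $\eta$-function of Kojima and Yamasaki \cite{KY}. It satisfies
$\eta(t)=\eta(t^{-1})$ and $\eta(1)=0$. For the Whitehead pattern,
$\eta=\pm(t+t^{-1}-2)$ according to the clasp \cite{Ga}. Define
$$
\Phi_\eta:\B_{2n}\to\A_n(\La)
$$
by summing over all ways of joining the legs of a graph in pairs, with a bead
$\eta$ on each new edge.

Write the Alexander polynomial as
$\Delta_K(e^h)=\exp(-2\sum_j a_{2j}(K)h^{2j})$. For a partition
$\lambda=(1^{m_1}2^{m_2}\cdots)$ put
$a_\lambda=\prod_j a_{2j}^{m_j}/m_j!$ and
$w_\lambda=\bigsqcup_j w_{2j}^{\sqcup m_j}$.

\begin{theorem}\label{thm.1}
Fix a pattern $\fp$ and $n\ge1$.

{\rm(i)} There is a linear map $\Psi_{\fp,n}$ such that, for every knot $K$,
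$$
\phi_n(K)=\Phi_\eta(Z_{2n}(K))+\Psi_{\fp,n}(Z_0(K),\dots,Z_{2n-1}(K)).
$$

{\rm(ii)} Modulo invariants of type $2n-1$, we have
$\phi_n=\sum_{\lambda\vdash n}a_\lambda\,\Phi_\eta(w_\lambda)$.

{\rm(iii)} If $\eta\ne0$, the vectors $\Phi_\eta(w_\lambda)$, $\lambda\vdash n$,
are linearly independent. Thus $\phi_n$ has type exactly $2n$ if and only if
$\eta\neq0$. In that case every $a_\lambda$ with $\lambda\vdash n$ is, modulo
lower type, a linear functional of $\phi_n$.
\end{theorem}

This contains the main theorem of \cite{Ga}. For $n=1$ it gives
$\phi_1(K)=Q_1(P)+a_2(K)\Phi_\eta(w_2)$. So the constant left undetermined there
is the theta graph with a bead $\eta$ on one edge.

Much more than the Alexander polynomial survives. For a simple Lie algebra
$\fg$, the \emph{$\fg$-invariants} of a knot are its quantum invariants colored
by all finite dimensional representations of $\fg$. They are equivalent to the
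sequence $W_\fg(Z_v(K))$, $v\ge0$, where $W_\fg:\B_v\to S(\fg)^\fg$ is the weight
system of $\fg$ \cite{BN,LM1}.

\begin{theorem}\label{thm.2}
Let $\fp$ be a pattern with $\eta\ne0$, and let $K,K'$ be knots.

{\rm(i)} The knots $\tp(K)$ and $\tp(K')$ have the same $\fsl_N$-invariants for
all $N$ if and only if $K$ and $K'$ do. The same holds for $\fso_N$.

{\rm(ii)} Suppose that $\eta$ has a pole at $t=\infty$ (as it does if it is a
Laurent polynomial), and that the Weyl group of $\fg$ contains $-1$. Then
$\tp(K)$ and $\tp(K')$ have the same $\fg$-invariants if and only if $K$ and $K'$
do.

In both cases, $\phi_1(K),\dots,\phi_n(K)$ determine $W_\fg(Z_v(K))$ for all
$v\le2n$.
\end{theorem}

\begin{corollary}\label{cor.1}
For either clasp, $Q_n(\Wh(K))$ has type exactly $2n$ in $K$. The Kontsevich
integral of $\Wh(K)$ determines the $\fg$-invariants of $K$ for every simple Lie
algebra $\fg\ne E_6$. In particular it determines the Alexander polynomial of
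$K$, its colored Jones, HOMFLYPT and Kauffman polynomials, and its rational
Vassiliev invariants of degree at most $12$.
\end{corollary}

One would like to conclude that every Vassiliev invariant of $K$ which is
insensitive to orientation is a Vassiliev invariant of $\Wh(K)$. This is false,
even if all patterns are used at once.

\begin{theorem}\label{thm.3}
There are a rational Vassiliev invariant $\vartheta$ of degree $17$, insensitive
to orientation, and knots $K_d$ for $d\ge32$, such that:

{\rm(i)} $\vartheta(K_d)\ne\vartheta(\cO)$.

{\rm(ii)} For every pattern $\fp$, the series $Z(\tp(K_d))$ and $Z(\tp(\cO))$
agree in degree at most $d$, and also in Euler degree at most $d$.

{\rm(iii)} $Q_{16}(\Wh(K_d))\ne Q_{16}(\cO)$.
\end{theorem}

Thus no finite set of Vassiliev invariants of winding number zero satellites
determines $\vartheta$. We do not claim that one knot works for all $d$. The
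construction uses Vogel's zero divisor \cite{Vo}, and follows the way in which
Patureau-Mirand used it to show that $\Hair$ is not injective \cite{PM}. Part
(iii) realizes his kernel element on Whitehead doubles.

We leave two questions open. One is the case $\fg=E_6$ of
Corollary~\ref{cor.1}. The other is whether $\Phi_\eta$ is injective on all of
$\B_{2n}$ for the Whitehead pattern. Part (iii) shows that our counterexample for
$Z$ is not one for $\Zrat$.

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm.1}, parts {\rm(i)} and {\rm(ii)}]
As in \cite{Ga}, we apply the null move of \cite{GR} to claspers in the exterior
of the companion. We work with pairs $(M,K)$, where $M$ is an integer homology
sphere. Both $\tp$ and $Q_n$ are defined for pairs. So is $Z$, with values in the
space $\B^+$ in which components without legs are also allowed.

For a union $G$ of $v$ disjoint Y-shaped claspers in the exterior of $K$, put
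$$
[(M,K),G]=\sum_{G'\subset G}(-1)^{|G'|}(M,K)_{G'},
$$
where $G'$ runs over the unions of components of $G$. Let $\F_v$ be the
$\BQ$-span of these elements. A graph $D$ with $v$ trivalent vertices defines
such a union $G_D$ in the exterior of $\cO$. It has one Y for each trivalent
vertex, a small Hopf link of two leaves for each internal edge, and a small
meridian of $\cO$ as the leaf at each leg. We use two known results.

\begin{itemize}
\item[(A)] $Z_j$ vanishes on $\F_v$ for $j<v$, and $Z_v$ induces an isomorphism
$\F_v/\F_{v+1}\to\B^+_v$ which sends $[(S^3,\cO),G_D]$ to $D$. This is
\cite[Theorems 7.10, 7.11]{CHM} for Lagrangian cobordisms from genus $0$ to genus
$1$, that is, for knot exteriors.
\item[(B)] Suppose that all leaves of $G$ have linking number zero with $K$. Then
$Q_n([(M,K),G])=0$ if $v>2n$. If $v=2n$, it is the sum over all ways of joining
the leaves of $G$ in pairs, with their equivariant linking numbers as beads. See
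\cite{GR,GK} and \cite[Theorem 1.1]{Mo}.
\end{itemize}
Signs are those of \cite{Mas,Mo}, where both formulas are written as gluings by
linking numbers. The opposite convention would replace $\eta$ by $-\eta$, which
affects none of our arguments.

Since $P$ is null-homologous in $V$, every curve in the exterior of $K$ has
linking number zero with $\tp(K)$. Also $\tp$ commutes with clasper surgery in
that exterior. So (B) gives $\phi_n(\F_{2n+1})=0$. By (A), the map
$(Z_0,\dots,Z_{2n})$ is an isomorphism from $\F_0/\F_{2n+1}$ to
$\bigoplus_{v\le2n}\B^+_v$. Hence $\phi_n$ is a linear function of
$Z_0,\dots,Z_{2n}$, whose value on a graph $D\in\B_{2n}$ is $Q_n([(S^3,P),G_D])$.

To evaluate this, let $E$ be the exterior of $\cO$, which is the solid torus with
core $C$. Fix a lift of $E$ to the infinite cyclic cover of
$S^3\smallsetminus P$. For disjoint curves $a,b$ in the interior of $E$, lifted
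accordingly, we claim that
\begin{equation}\label{eq.lk}
\tlk(a,b)=\lk(a,b)+\lk(a,\cO)\,\lk(b,\cO)\,\eta .
\end{equation}
Place $C'$ on $\partial E$, and choose a $2$-chain $\Sigma$ in $E$ with boundary
$a-\lk(a,\cO)C'$. This chain lifts, so
$\tlk(a,b)=\Sigma\cdot b+\lk(a,\cO)\tlk(C',b)$. Now $\Sigma\cdot b=\lk(a,b)$,
because $C'$ bounds a disk in $V$. Also $\tlk(C',b)=\lk(b,\cO)\eta$, because $b$
is homologous to $\lk(b,\cO)C$ in the interior of $E$. This proves
\eqref{eq.lk}.

By \eqref{eq.lk}, a leaf of $G_D$ at an internal edge links only its partner,
with bead $1$. Any two leaves at legs link with bead $\eta$. So (B) gives
$Q_n([(S^3,P),G_D])=\Phi_\eta(D)$, which proves (i).

The invariants $Z_v$ with $v<2n$ have type at most $2n-1$. So does the part of
$Z_{2n}$ with fewer than $2n$ legs. The remaining part of $Z_{2n}$ consists of
unions of wheels, and it equals $\sum_{\lambda\vdash n}a_\lambda w_\lambda$ by
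\cite{KSA}. This proves (ii).
\end{proof}

We next pass from $\Zrat$ to $Z$. Identify $\B$, by the PBW map, with a space of
diagrams on a line. Let a meridian disk of $V$ meet $P$ in $s$ points, with signs
$\epsilon_1,\dots,\epsilon_s$ of sum zero. Let $\Delta_\epsilon(D)$ be the sum
over all ways of moving the legs of $D$ to $s$ parallel lines, with a factor
$\epsilon_i$ for each leg on the $i$th line. By the parallel formula of Le and
Murakami \cite{LM2} (see also \cite{Su}),
$$
Z(\tp(K))=T(Z(K)),
$$
where $T(D)$ is obtained by inserting $\Delta_\epsilon(D)$, at the meridian disk,
into the Kontsevich integral of the rest of $P$. The map $T$ is linear and does
not lower degree.

\begin{lemma}\label{lem.T}
Let $D\in\B_v$.

{\rm(i)} If $W_\fg(D)=0$, then $W_\fg$ kills every homogeneous part of $T(D)$.

{\rm(ii)} All terms of $T(D)$ have Euler degree at least $v$. If $v$ is even, the
part of Euler degree $v$ is $\Omega\sqcup\Hair(\Phi_\eta(D))$.
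\end{lemma}

\begin{proof}
The weight system turns a diagram on a line into an element of $U(\fg)$, the PBW
map into symmetrization, and $\Delta_\epsilon$ into an iterated coproduct
followed by antipodes. This gives (i).

For (ii), fix $d\ge v$. By the universality of $Z$, there is a rational
combination $x$ of knots with $Z(x)\equiv D$ modulo degree $>d$. Then $Z_j(x)=0$
for $j<v$, and $Z_v(x)=D$. By Theorem~\ref{thm.1}(i), $\phi_n(x)=0$ for $2n<v$,
and $\phi_{v/2}(x)=\Phi_\eta(D)$ if $v$ is even. By \eqref{eq.hair}, the
assertion holds with $Z(\tp(x))$ in place of $T(D)$. These two series agree in
degree at most $d$, and $d$ is arbitrary.
\end{proof}

Under a weight system, $\Phi_\eta$ becomes a Gaussian average. Let
$\ft\subset\fg$ be a Cartan subalgebra, and use an invariant form to regard
$S(\fg)$ as the polynomial functions on $\fg$. Choose root vectors with
$\langle e_\alpha,e_{-\alpha}\rangle=1$. For $f\in S(\fg)$ and $x\in\ft$, let
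$E_\eta f(x)$ be the expectation of $f$, computed by Wick's rule, for the
covariance $\eta(e^{\ad x})$. The only nonzero contractions are
$$
\BE[e_\alpha e_{-\alpha}]=\eta(e^{\alpha(x)}),
$$
because $\eta(1)=0$. The function $E_\eta f$ is meromorphic on $\ft$ and
holomorphic at $0$. The definitions give an equality of power series on $\ft$:
\begin{equation}\label{eq.wick}
W_\fg(\Hair(\Phi_\eta(D)))=E_\eta(W_\fg(D)).
\end{equation}
Note also that $W_\fg(D)$ is an even polynomial. Indeed, it is invariant under
all automorphisms of $\fg$, and one of these acts by $-1$ on $\ft$. Since
$\ell\equiv v \pmod 2$, the map $W_\fg$ vanishes on $\B_v$ for odd $v$.

The next proposition is the main step.

\begin{proposition}\label{prop.inj}
Suppose that $\eta\neq0$.

{\rm(i)} Let $D\in\B_v$. If $W_{\fsl_N}(D)\ne0$ for some $N$, then
$E_\eta(W_{\fsl_{N'}}(D))\ne0$ for some $N'$. The same holds for $\fso_N$.

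{\rm(ii)} If $\eta$ has a pole at $\infty$ and the Weyl group of $\fg$ contains
$-1$, then $E_\eta$ is injective on $S(\fg)^\fg$.
\end{proposition}

\begin{proof}[Proof of part {\rm(i)}]
Use the trace form. The value of $W_{\fsl_N}(D)$ at a matrix $Y$ is given by one
polynomial $f\in\BQ[N,p_2,p_3,\dots]$, where $p_j=\tr Y^j$ \cite{BN}. By
hypothesis $f\ne0$. By evenness for all large $N$, each monomial of $f$ contains
an even number of factors $p_j$ with $j$ odd.

Write $\eta(e^z)=cz^{2m}+\cdots$ with $c\ne0$ and $m\ge1$. Passing to the terms
of lowest order in $x$, we may replace $f$ by its nonzero part of lowest degree
in $Y$, and the covariance by $\alpha(x)^{2m}$. For a real diagonal matrix $x$,
the average is then a true expectation. The random matrix $Y$ is Hermitian with
zero diagonal, and its entries above the diagonal are independent complex
Gaussians with
$$
\BE|Y_{ab}|^2=(x_a-x_b)^{2m}.
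$$
We assume that $\BE f=0$ for all $N$ and $x$, and derive a contradiction.

\smallskip
\emph{Step 1: a large $N$ limit.}
Take $N=M+L$ and $x=(x_1,\dots,x_M,0,\dots,0)$, and let $L\to\infty$ with
$x_1,\dots,x_M$ fixed. Put $X_a=x_a^{2m}$, $X=\mathrm{diag}(X_1,\dots,X_M)$ and
$\pi_u=\sum_a x_a^u$. In block form,
$$
Y=\begin{pmatrix}B&A\\A^*&0\end{pmatrix},\qquad
S:=AA^*=LX+\sqrt L\,X^{1/2}H_LX^{1/2}.
$$
Here $H_L$ is independent of $B$. By the central limit theorem it converges, in
all moments, to a standard Gaussian Hermitian $M\times M$ matrix $H$.

Expanding $\tr Y^j$ into words in $B$ and $S$ gives, for $j\ge1$,
$$
p_{2j}=2\tr S^j+O(L^{j-1}),\qquad
p_{2j+1}=(2j+1)\tr(BS^j)+O(L^{j-1}),
$$
where the estimates hold for all moments. We have $\tr(BX^j)=0$, since $B$ has
zero diagonal. Therefore, jointly in all moments,
$$
L^{-j}p_{2j}\to2\pi_{2mj},\qquad L^{1/2-j}p_{2j+1}\to(2j+1)\xi_j,
$$
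where
\begin{align*}
\xi_j&=\sum_{a\ne b}B_{ba}H_{ab}\sqrt{X_aX_b}\;h_{j-1}(X_a,X_b)\\
&=\sum_{a<b}\omega_{ab}\,|x_a-x_b|^m\sqrt{X_aX_b}\;h_{j-1}(X_a,X_b).
\end{align*}
Here $h_{j-1}$ is the complete symmetric polynomial of degree $j-1$. The
$\omega_{ab}$ are independent copies of one symmetric random variable of variance
$2$.

Give $N$, $p_{2j}$, $p_{2j+1}$ the weights $1$, $j$, $j-\frac12$. In the part of
$f$ of highest weight, substitute $N=1$, $p_{2j}=2\pi_{2mj}$ and
$p_{2j+1}=(2j+1)\xi_j$. We obtain a nonzero polynomial $F$, even in the $\xi_j$,
such that
\begin{equation}\label{eq.F}
\BE\,F(\pi_{2m},\pi_{4m},\dots;\xi_1,\xi_2,\dots)=0
\end{equation}
for all $M$ and all $x_1,\dots,x_M$.

\smallskip
\emph{Step 2: extracting a leading part.}
The joint cumulants of the $\xi_j$ of odd order vanish. A cumulant of even order
$2k$ is a constant times
$$
\sum_{a,b}(x_a-x_b)^{2mk}(X_aX_b)^k\prod_{i=1}^{2k}h_{j_i-1}(X_a,X_b).
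$$
This is a quadratic form in $\pi_1,\pi_2,\dots$ whose coefficients do not depend
on $M$. As $M$ is arbitrary, \eqref{eq.F} is an identity in independent variables
$\pi_u$.

Grade this identity by the degree in the variables $y_u=\pi_{(2u+1)m}$, $u\ge1$.
None of them is an argument $\pi_{2mj}$ of $F$. We have
$$
X_aX_b\,h_{j-1}(X_a,X_b)\,h_{l-1}(X_a,X_b)
=\sum_{\substack{u+u'=j+l\\u,u'\ge1}}\min(j,l,u,u')\,X_a^uX_b^{u'}.
$$
Only the middle term of $(x_a-x_b)^{2m}$ produces variables $y_u$. So the part of
$\BE[\xi_j\xi_l]$ of $y$-degree $2$ is
$$
(-1)^m\binom{2m}{m}\sum_{u,u'}\Gamma_{jl,uu'}\,y_uy_{u'},\qquad
\Gamma_{jl,uu'}=\delta_{j+l,u+u'}\min(j,l,u,u').
$$

Let $2k$ be the degree of $F$ in the $\xi_j$. If $k=0$, then \eqref{eq.F} already
contradicts $F\ne0$, so let $k\ge1$. Give the $\pi_{2mj}$ real values at which the
part of $F$ of degree $2k$ is nonzero. Its coefficients form a nonzero symmetric
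tensor $\mathbf F\in\mathcal U^{\otimes2k}$, where $\mathcal U$ is the real vector
space with orthonormal basis indexed by the positive integers.

Every cumulant has $y$-degree at most $2$. By the moment--cumulant formula, the
part of \eqref{eq.F} of $y$-degree $2k$ therefore comes only from $\mathbf F$ and
from products of $k$ covariances. It is a nonzero constant times
$\langle\Gamma^{\otimes k}\mathbf F,y^{\otimes2k}\rangle$, where $\Gamma$ acts on
$\mathcal U\otimes\mathcal U$. So this expression vanishes for all $y$. The
tensors $y^{\otimes2k}$ span the symmetric tensors, and hence
\begin{equation}\label{eq.pos}
\langle\Gamma^{\otimes k}\mathbf F,\mathbf F\rangle=0.
\end{equation}

\smallskip
\emph{Step 3: positivity.}
The operator $\Gamma$ is self-adjoint and preserves $S^2\mathcal U$. Since
$\min(j,l,u,u')$ counts the integers $i\ge1$ with $j,l,u,u'\ge i$, we have
$$
\langle\Gamma\mathbf c,\mathbf c\rangle
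=\sum_{q\ge2}\sum_{i\ge1}
\Bigl(\sum_{j+l=q,\ j,l\ge i}c_{jl}\Bigr)^2 .
$$
If this is zero, then subtracting consecutive inner sums gives $c_{jl}+c_{lj}=0$
for all $j,l$. Thus $\Gamma$ is positive definite on $S^2\mathcal U$, and
$\Gamma^{\otimes k}$ is positive definite on $(S^2\mathcal U)^{\otimes k}$. The
latter space contains $\mathbf F\neq0$, which contradicts \eqref{eq.pos}.

\smallskip
For $\fso_N$ the weight system is a polynomial $f$ in $N,p_2,p_4,\dots$
\cite{BN}, and Step 1 suffices. Take $N=2M+L$, and let $x$ have eigenvalues
$\pm x_1,\dots,\pm x_M$ and $L$ zeros. Then $Y$ has the same block form, and
$L^{-1}AA^*$ tends to a fixed positive multiple of $X\oplus X$. So $L^{-j}p_{2j}$
tends to a fixed nonzero multiple of $\pi_{2mj}$. These power sums are
algebraically independent for large $M$, so the part of $f$ of highest weight
would have to vanish.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
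Write $\fg=\fn\oplus\ft\oplus\fn^-$ and $\fb=\fn\oplus\ft$. We use the following
result of Joseph and Kostant \cite{Jo,Ko1,Ko2}. If the Weyl group contains $-1$,
then the Borel subgroup has an open orbit in $\fb^*$, and the weights of
$S(\fn)^\fn$ generate a lattice of full rank.

The open orbit implies that each weight space of $S(\fb)^\fn$ has dimension at
most one. In particular its elements are homogeneous. Moreover, every weight
vector $a\in S(\fb)^\fn$ lies in $S(\fn)$. Indeed, by the statement on weights,
$a^ja_1=a_2$ for some $j\ge1$ and some nonzero weight vectors
$a_1,a_2\in S(\fn)^\fn$.

Let $0\ne f\in S(\fg)^\fg$. Since $f$ has weight zero, we can write
$$
f=\sum_\mu f_\mu,\qquad
f_\mu\in S(\fn)_\mu\otimes S(\ft)\otimes S(\fn^-)_{-\mu}.
$$
Choose a real $x_0\in\ft$ on which all positive roots are positive, and on which
distinct elements of the root lattice take distinct values. Among the $\mu$ with
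$f_\mu\ne0$, take the one with $\mu(x_0)$ largest.

For $\alpha>0$, the derivation $\ad e_\alpha$ preserves $\fb$. Its action on a
factor in $\fn^-$ moves a term of $S(\fb)\otimes S(\fn^-)_{-\mu'}$ into summands
$S(\fb)\otimes S(\fn^-)_{-\mu''}$ with $\mu''(x_0)<\mu'(x_0)$. So the component
of the equation $\ad(e_\alpha)f=0$ in $S(\fb)\otimes S(\fn^-)_{-\mu}$ shows that
$$
f_\mu\in S(\fb)^\fn_\mu\otimes S(\fn^-)_{-\mu}.
$$
The same argument applies with $\fn$ and $\fn^-$ exchanged.

Take the $e_\alpha$ to be a Weyl basis, so that the structure constants are real
and $e_\alpha\mapsto-e_{-\alpha}$ extends to an automorphism. Then
$S(\fb)^\fn_\mu$ is spanned by an element
$\sum_{\mathbf m}a_{\mathbf m}\prod_{\alpha>0}e_\alpha^{m_\alpha}$ with real
coefficients, homogeneous of some degree $k$. We conclude that, for some
$c\neq0$,
$$
f_\mu=c\,\Bigl(\sum_{\mathbf m}a_{\mathbf m}\prod_{\alpha>0}e_\alpha^{m_\alpha}\Bigr)
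\Bigl(\sum_{\mathbf m}a_{\mathbf m}\prod_{\alpha>0}e_{-\alpha}^{m_\alpha}\Bigr).
$$

By Wick's rule, $E_\eta$ sends
$\prod_{\alpha>0}(e_\alpha e_{-\alpha})^{m_\alpha}$ to
$\prod_{\alpha>0}m_\alpha!\,\eta(e^{\alpha(x)})^{m_\alpha}$ and kills all other
monomials. Suppose that $\eta(t)\sim c_0t^q$ at infinity, with $q>0$. Then
$$
\lim_{s\to+\infty}e^{-sq\mu(x_0)}E_\eta f(sx_0)
=c\,c_0^k\sum_{\mathbf m}a_{\mathbf m}^2\prod_{\alpha>0}m_\alpha!\ \ne0 .
$$
So $E_\eta f$ is a nonzero meromorphic function, and its Taylor series at $0$ is
nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}, part {\rm(iii)}]
Up to sign, $W_{\fsl_N}(w_{2j})$ is $\tr(\ad Y)^{2j}$. This equals $2Np_{2j}$
plus a polynomial in $p_2,\dots,p_{2j-2}$. These polynomials are algebraically
independent, so a nontrivial combination $D$ of the $w_\lambda$ has
$W_{\fsl_N}(D)\ne0$ for large $N$. Proposition~\ref{prop.inj}(i) and
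\eqref{eq.wick} give $\Phi_\eta(D)\ne0$. The remaining assertions follow from
part (ii), since the $a_\lambda$ are linearly independent modulo type $2n-1$, and
since $\Phi_\eta=0$ on $\B_{2n}$ when $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.2}]
Put $D_v=Z_v(K)-Z_v(K')$, so that
$$
Z(\tp(K))-Z(\tp(K'))=\sum_vT(D_v).
$$
If $W_\fg(D_v)=0$ for all $v$, then the satellites have the same
$\fg$-invariants, by Lemma~\ref{lem.T}(i).

Conversely, let $v$ be least such that $W_\fg(D_v)\ne0$; in case (i), take the
least $v$ over all $N$. Then $v$ is even. By Proposition~\ref{prop.inj}, after
changing $N$ in case (i), we have $E_\eta(W_\fg(D_v))\ne0$.

Apply $W_\fg$ to the part of Euler degree $v$ of $\sum_jT(D_j)$. The terms with
$j<v$ contribute nothing, by Lemma~\ref{lem.T}(i). Neither do those with $j>v$,
by Lemma~\ref{lem.T}(ii). By that lemma and \eqref{eq.wick}, the result is
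$$
W_\fg(\Omega)\,E_\eta(W_\fg(D_v)).
$$
It is nonzero, since $W_\fg(\Omega)$ has constant term $1$. So the satellites
have different $\fg$-invariants.

Finally, if $\phi_j(K)=\phi_j(K')$ for $j\le n$, then by \eqref{eq.hair} the
Kontsevich integrals of the satellites agree in Euler degree at most $2n$. The
argument above then forces $v>2n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.1}]
Here $\eta=\pm(t+t^{-1}-2)$, so Theorem~\ref{thm.1}(iii) and both parts of
Theorem~\ref{thm.2} apply. Theorem~\ref{thm.2}(i) covers the types $A$, $B$ and
$D$. The Weyl group contains $-1$ in the types $C$, $G_2$, $F_4$, $E_7$ and
$E_8$. The Alexander polynomial is a specialization of the HOMFLYPT polynomial.
The last assertion follows from Kneissler's computer calculation \cite{Kn}, by
which all rational Vassiliev invariants of degree at most $12$ are determined by
the invariants of the series $\fsl_N$ and $\fso_N$.
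\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
We use the following results of Vogel \cite{Vo}, which are also recalled in
\cite{PM}. There is a graded commutative algebra that acts on connected graphs
with a trivalent vertex, by insertion at any such vertex. An element of degree
$j$ adds $2j$ trivalent vertices. Connected graphs without legs form a free
module of rank one on the theta graph $\Theta$. Attaching $w_2$ to a leg of the
Y-shaped graph multiplies that graph by $2\mathsf t$, for an element $\mathsf t$
of degree $1$. Finally, there is an element $r\ne0$ of degree $15$ with
$\mathsf tr=0$.

Put $\kappa=r\cdot w_2$. It has $32$ trivalent vertices, two legs and degree
$17$. It is nonzero, because joining its legs gives $r\Theta\neq0$. However,
attaching a leg of $\kappa$ to a new trivalent vertex gives $2\mathsf tr=0$ times
the Y-shaped graph. By the STU relation, \emph{the legs of $\kappa$ therefore
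slide freely past all other legs on a line.}

Let $\#$ denote the product of diagrams on a line. The map $\Delta_\epsilon$ is
multiplicative, and
$\Delta_\epsilon(\kappa)=\sum_{i,j}\epsilon_i\epsilon_j\kappa_{ij}$, where
$\kappa_{ij}$ has its legs on the lines $i$ and $j$. In $T(\kappa\#D)$ all these
lines are parts of one knot. Sliding both legs of $\kappa$ to its beginning, we
obtain
\begin{equation}\label{eq.kill}
T(\kappa\#D)=\Bigl(\sum_i\epsilon_i\Bigr)^2\kappa\#T(D)=0
\end{equation}
for every pattern and every $D\in\B$.

Fix $d\ge32$. The values of $\log_\#Z$ on knots, taken modulo degree $>d$, form a
group, because connected sum makes knots into a group modulo $d$-equivalence
\cite{Gu,Ha}. By universality, this group spans the $\BQ$-vector space of
primitive elements of $\B$ of degree at most $d$. So it contains $c_d\kappa$ for
some integer $c_d\ne0$. Choose a knot $K_d$ with
$$
Z(K_d)=\exp_\#(c_d\kappa)+R,
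$$
where all terms of $R$ have degree $>d$.

Let $\vartheta$ be a linear functional of the part of $Z_{32}$ with two legs,
taking the value $1$ on $\kappa$. It has degree $17$. It is insensitive to
orientation, since reversal multiplies a graph by $(-1)^\ell$. We have
$\vartheta(K_d)=c_d$ and $\vartheta(\cO)=0$, which proves (i).

By \eqref{eq.kill}, $Z(\tp(K_d))-Z(\tp(\cO))=T(R)$. All terms of $T(R)$ have
degree $>d$. All terms of $R$ have more than $d$ trivalent vertices, so by
Lemma~\ref{lem.T}(ii) all terms of $T(R)$ also have Euler degree $>d$. This
proves (ii).

For (iii), note that $Z(K_d)\equiv1+c_d\kappa$ modulo degree $>32$. Hence
$Z_v(K_d)=Z_v(\cO)$ for $v<32$, and $Z_{32}(K_d)=c_d\kappa$. Since
$\Wh(\cO)=\cO$, Theorem~\ref{thm.1}(i) gives
$$
Q_{16}(\Wh(K_d))-Q_{16}(\cO)=c_d\,\Phi_\eta(\kappa).
$$
To see that this is nonzero, we use a mod $2$ version of the bead degree of
\cite{PM}. A denominator $q$ in $\La$ has $q(1)=\pm1$, so $q(-1)$ is odd. Thus we
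may reduce all beads modulo $t^2-1$. A graph whose beads are $1$ or $t$ then
carries a class in its first cohomology with $\BZ/2$ coefficients, and the
relations of $\A_{16}(\La)$ respect this class. Discarding the graphs whose class
is nonzero, and erasing the beads of the others, defines a linear map to the
space of trivalent graphs without beads.

Now $\Phi_\eta(\kappa)$ is $r\Theta$ with the bead $\eta\equiv\pm(2t-2)$ on a
nonseparating edge. Its image under this map is $\mp2r\Theta\ne0$.
\end{proof}

\end{document}
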